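\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\title{Syzygies of matrix Schubert varieties and Pfaffian varieties}
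\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all multigraded Betti numbers, in characteristic zero, of the matrix Schubert variety of every $1432$-avoiding permutation, and of the skew-symmetric matrix Schubert variety of every $1432$-avoiding fixed-point-free involution. The Betti numbers count walks in Young's lattice, with no signs. The class covered contains all Grassmannian and all $321$-avoiding permutations, and the formulas extend those of Lascoux and of J\'ozefiak, Pragacz, and Weyman for the classical determinantal and Pfaffian varieties. We also express the generating function of the walks as a single determinant, which computes these Betti tables in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Degrees of \emph{Grothendieck polynomials} have been studied closely since it was observed in \cite{RRR} that they compute the \emph{Castelnuovo--Mumford regularity} of \emph{matrix Schubert varieties} $X_w$. This regularity is now known for every permutation \cite{PSW}. For the \emph{skew-symmetric matrix Schubert varieties} $\Xss_z$, which are cut out by Pfaffians \cite{MP}, O.~Pechenik and M.~St.Denis \cite{PS} bounded the regularity in the vexillary case by finding the degrees of $P$-Grothendieck polynomials. J.~C.-A.~Chou \cite{Chou} has since determined it in general. Regularity, however, records only the number of rows in the \emph{Betti table} of a minimal free resolution. The problem behind this line of work is to find the table itself; see \cite{WY} for a survey of such questions.

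Much less is known about that problem. A.~Lascoux \cite{Lascoux} solved it for the classical determinantal varieties, and T.~J\'ozefiak, P.~Pragacz, and J.~Weyman \cite{JPW} solved it for the classical Pfaffian varieties. M.~Kummini, V.~Lakshmibai, P.~Sastry, and C.~S.~Seshadri \cite{KLSS} described resolutions for a further family of Schubert singularities in terms of the cohomology of homogeneous bundles that need not be completely reducible. S.~Sam's Schubert complexes \cite{Sam} exist for all $w$, but in general they resolve a module supported on $X_w$ other than its coordinate ring. We know of no earlier formula for the Betti numbers that covers even all Grassmannian permutations.

We give such a formula for every permutation avoiding the pattern $1432$. To such a $w\in S_n$ we attach (Definition~\ref{def:wordforw}) a word $W$ in \emph{row letters} $\rr_1,\dots,\rr_n$, \emph{column letters} $\cc_n,\dots,\cc_1$, and $n$ copies of a letter $\sigma$. A \emph{walk} is a sequence of partitions that follows $W$ and ends at $\varnothing$. It adds a vertical strip at each $\cc_j$ and removes a horizontal strip at each $\rr_i$. At each $\sigma$, it moves one box from every arm to the corresponding leg, in Frobenius coordinates. Let $\add(T)$ be the number of boxes added by a walk $T$, and let its \emph{depth} $\dep(T)$ be the number of boxes moved. Put
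\begin{gather}
\wt(T)=u^{\add(T)-\dep(T)}\prod_i x_i^{\#\text{ boxes removed at }\rr_i}\prod_j y_j^{\#\text{ boxes added at }\cc_j},\notag\\
F_W(\alpha)=\sum_{T\text{ starting at }\alpha}\wt(T),\qquad\qquad
\Pi_W=\prod_{\rr_i\text{ precedes }\cc_j}(1+ux_iy_j).\label{eq:defs}
\end{gather}
For a variety $X$ of matrices, let $\B(X)$ be the generating function of its multigraded Betti numbers. Here $u$ marks homological degree, and the $(i,j)$ matrix entry has degree $x_iy_j$. We work over $\C$ throughout.

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $w\in S_n$ avoid $1432$, and let $W$ be a word for $w$. Then
\[
\B(X_w)=\Pi_W\,F_W(\varnothing).
\]
\end{theorem}

Every term on the right is positive, so each Betti number is the size of an explicit set. The $1432$-avoiding permutations include all Grassmannian, inverse Grassmannian, dominant, and $321$-avoiding permutations, and they are as numerous as the vexillary permutations \cite{West,BWX}. At $u=-1$, the theorem computes the $\mathcal K$-polynomial of $X_w$, which is a double Grothendieck polynomial \cite{KM}. A different formula for these polynomials, on the same class of permutations, is due to N.~Fan and P.~Guo \cite{FG}.

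The proof uses the geometric technique of Kempf, Lascoux, and Weyman \cite{Weyman}, on a tower of projective bundles of the kind used by Kempf and Laksov \cite{KL}. The operation $\sigma$ is the case of Bott's theorem that also underlies Lascoux's calculation. Two observations make the technique work here. First, when $w$ avoids $1432$, the variety $X_w$ is a sum of rank-one varieties whose supports have their corners along a single lattice path. Second, if one descends the tower in the order given by that path, then every bundle that appears splits as a direct sum before it is pushed forward. No connecting homomorphism ever has to be computed.

The same method applies to Pfaffian varieties. Let $\PP$ be the set of partitions with Frobenius coordinates of the form $(a_1,\dots,a_d\mid a_1+1,\dots,a_d+1)$, including $\varnothing$. The $(i,j)$ entry of a skew-symmetric matrix has degree $x_ix_j$. The relevant words (Definition~\ref{def:wordforz}) have column letters $\cc_{g-1},\dots,\cc_1$ and row letters $\rr_g,\dots,\rr_{2n}$ for some $g$.

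\begin{theorem}\label{thm:skew}
Let $z\in S_{2n}$ be a fixed-point-free involution that avoids $1432$, and let $W$ be a skew word for $z$. Then, setting $y_j=x_j$ in \eqref{eq:defs},
\[
\B(\Xss_z)=\prod_{j<j'<g}(1+ux_jx_{j'})\;\Pi_W\sum_{\alpha\in\PP}u^{|\alpha|/2}F_W(\alpha).
\]
\end{theorem}

Our results have limits. They give the terms of the minimal resolution but not explicit differentials. They do not cover permutations that contain $1432$, and these include many of the vexillary involutions considered in \cite{PS}. Some assumption on the characteristic is necessary, even for classical determinantal varieties \cite{Hashimoto}.

In Section~\ref{sec:tables}, we read off the regularity and write each sum over walks as one determinant (Theorem~\ref{thm:det}). It follows that the Betti tables in Theorems~\ref{thm:main} and~\ref{thm:skew} can be computed in polynomial time. In Section~\ref{sec:limits}, we discuss what the method gives for symmetric matrices and why it stops at the pattern $1432$.

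Section~\ref{sec:background} fixes notation and states the results we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:generic}, and Theorem~\ref{thm:skew} in Section~\ref{sec:skew}.

\section{Background}\label{sec:background}

\subsection{Combinatorial background: Words and walks}

Let $\alpha$ be a partition, with length $\ell(\alpha)$ and conjugate $\alpha'$, and let $d=d(\alpha)=\#\{i:\alpha_i\ge i\}$. Its \emph{Frobenius coordinates} are $(a_1,\dots,a_d\mid b_1,\dots,b_d)$, where $a_i=\alpha_i-i$ and $b_i=\alpha_i'-i$. We put $\arm(\alpha)=\sum a_i$. This is the number of boxes whose column index exceeds their row index. Call $\alpha$ \emph{shiftable} if $d=0$ or $a_d\ge1$. In that case its \emph{shift} is
\[
\sigma\alpha=(a_1-1,\dots,a_d-1\mid b_1+1,\dots,b_d+1)=(\alpha_1-1,\dots,\alpha_d-1,\,d,\,\alpha_{d+1},\dots).
\]
Thus $\sigma\varnothing=\varnothing$, and $\ell(\sigma\alpha)=\ell(\alpha)+1$ when $\alpha\neq\varnothing$.

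\begin{definition}
A \emph{word} with rows $[g,m]$ and columns $[1,n]$ is a shuffle $W$ of the sequences
\[
\rr_g\,\rr_{g+1}\cdots\rr_m,\qquad \cc_n\,\cc_{n-1}\cdots\cc_1,\qquad \underbrace{\sigma\cdots\sigma}_{s},
\]
such that every suffix contains at least as many row letters as $\sigma$'s. A \emph{gap} is a position between two consecutive letters, or one of the two ends. The \emph{rank} $\rho\ge0$ of a gap is the number of row letters to its right minus the number of $\sigma$'s to its right.

The \emph{corner} of the $k$th $\sigma$ is $(p_k,q_k)$, where $\rr_{p_k}$ is the first row letter after it and $\cc_{q_k}$ is the last column letter before it. If there is no such column letter, then $q_k=n+1$. Note that $p_1\le\dots\le p_s$ and $q_1\ge\dots\ge q_s$.
\end{definition}

\begin{definition}
A \emph{walk} of $W$ assigns a partition to each gap, with $\varnothing$ at the last gap, such that the partitions $\alpha$ and $\beta$ to the left and right of each letter satisfy the following.
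\begin{itemize}
\item At $\cc_j$, the skew shape $\beta/\alpha$ is a vertical strip.
\item At $\rr_i$, the skew shape $\alpha/\beta$ is a horizontal strip.
\item At $\sigma$, the partition $\alpha$ is shiftable and $\beta=\sigma\alpha$.
\end{itemize}
Strips may be empty. The depth of the walk is the sum of $d(\alpha)$ over all letters $\sigma$.
\end{definition}

\begin{lemma}\label{lem:bounds}
Let $T$ be a walk starting at $\alpha$.
\begin{enumerate}
\item The partition at a gap of rank $\rho$ has at most $\rho$ rows.
\item We have $\dep(T)\le\arm(\alpha)+\add(T)$. The inequality is strict if $\alpha=\varnothing$ and $T$ is not constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the length exceeds the rank at some gap. A column letter fixes the rank and does not lower the length. A row letter lowers the rank by one and the length by at most one. A letter $\sigma$ raises both by one. So the length exceeds the rank at the last gap, which is false. This proves (1).

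For (2), a shift lowers $\arm$ by $d$, removing boxes does not raise it, and adding $e$ boxes raises it by at most $e$. The final value is $0$. If $T$ starts at $\varnothing$, then the first nonempty strip it adds lies in the first column and does not raise $\arm$ at all.
\end{proof}

By part (1), all the sums in Theorems~\ref{thm:main} and~\ref{thm:skew} are finite.

\subsection{Algebraic background: Betti series and the geometric technique}

Write $\Sch_\alpha$ for the Schur functor, so that $\Sch_\alpha R=0$ when $\ell(\alpha)$ exceeds the rank of $R$. For a vector bundle $R$ and a line bundle $L$, we have the following natural direct sum decompositions \cite[\S2.3]{Weyman}:
\begin{align}
\Sch_\alpha R\otimes\Lambda^eR&=\bigoplus_{\beta/\alpha\text{ a vertical strip of size }e}\Sch_\beta R,\label{eq:pieri}\\
\Sch_\alpha(L\oplus R)&=\bigoplus_{\alpha/\beta\text{ a horizontal strip}}L^{|\alpha/\beta|}\otimes\Sch_\beta R,\label{eq:branch}\\
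\Lambda^e(\Lambda^2R)&=\bigoplus_{\alpha\in\PP,\ |\alpha|=2e}\Sch_\alpha R.\label{eq:wedge}
\end{align}
We use one case of Bott's theorem.

\begin{theorem}[{\cite[Corollary 4.1.9]{Weyman}}]\label{thm:bott}
Let $R'$ be a vector bundle on $Y'$, let $\pi\colon Y\to Y'$ be the bundle of hyperplanes in $R'$, and let $R\subset\pi^*R'$ be the tautological subbundle. If $\alpha$ is shiftable, then the only higher direct image of $\Sch_\alpha R$ that can be nonzero lies in degree $d(\alpha)$, and it equals $\Sch_{\sigma\alpha}R'$. If $\alpha$ is not shiftable, then the direct images vanish in every degree.
\end{theorem}

No hypothesis on $\ell(\alpha)$ is needed: if $\Sch_\alpha R=0$ and $\alpha$ is shiftable, then $\Sch_{\sigma\alpha}R'=0$ too.

Let a torus containing the scalars act linearly on a vector space $\A$, and let $S=\C[\A]$. The \emph{Betti series} of a finitely generated equivariant $S$-module $M$ is
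\[
\B(M)=\sum_hu^h\ch\Tor^S_h(M,\C),
\]
where $\ch$ denotes the torus character. For a torus-stable subvariety $X\subseteq\A$, we put $\B(X)=\B(\C[X])$. In the \emph{Betti table}, the entry in column $h$ and row $e$ is the dimension of $\Tor_h$ in ordinary degree $h+e$. The regularity is the index of the last nonzero row.

For an equivariant vector bundle $\mathcal F$ on a projective variety $Y$, put
\[
\chi_u(Y,\mathcal F)=\sum_qu^{-q}\ch H^q(Y,\mathcal F),\qquad \Lambda_u\mathcal F=\sum_eu^e\Lambda^e\mathcal F.
\]
We extend $\chi_u$ linearly in $u$. It is additive on direct sums, but not on short exact sequences. We denote the trivial line bundle with character $x$ simply by $x$.

\begin{theorem}[{\cite[Theorem 5.1.2 and \S5.4]{Weyman}}]\label{thm:weyman}
Let $Y$ be a smooth projective variety with an action of the torus. Let $Z\subseteq Y\times\A$ be an equivariant subbundle, and let $\xi$ be the dual of the quotient bundle. There is a minimal equivariant complex $F_\bullet$ of free $S$-modules with
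\[
F_h=\bigoplus_qH^q(Y,\Lambda^{h+q}\xi)\otimes S
\qquad\text{and}\qquad
H_{-q}(F_\bullet)=H^q(Z,\OO_Z)\quad\text{for all }q\in\mathbb Z.
\]
\end{theorem}

\begin{corollary}\label{cor:criterion}
If $\chi_u(Y,\Lambda_u\xi)$ contains no negative power of $u$, then it is the Betti series of $H^0(Z,\OO_Z)$. If moreover its coefficient of $u^0$ is $1$, then it equals $\B(X)$, where $X$ is the image of $Z$ in $\A$.
\end{corollary}

\begin{proof}
The first hypothesis says that $F_h=0$ for $h<0$, so $F_\bullet$ is a minimal resolution of $H^0(Z,\OO_Z)$. The second says that this module is generated by the constant function $1$. Thus $S\to H^0(Z,\OO_Z)$ is surjective. Since $Z$ is reduced, the kernel is the ideal of $X$.
\end{proof}

\section{Syzygies of matrix Schubert varieties and proof of Theorem~\ref{thm:main}}\label{sec:generic}

The proof has two steps. We first describe $X_w$ by a word. We then compute the Betti series of the variety attached to an arbitrary word.

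We order cells componentwise. The \emph{dots} of $w\in S_n$ are the cells $(i,w(i))$, and its \emph{diagram} is
\[
D(w)=\{(h,j): j<w(h)\text{ and }h<w^{-1}(j)\}.
\]
Let $r_w(h,j)$ be the number of dots that are $\le(h,j)$. The variety $X_w$ consists of the $n\times n$ matrices whose northwest $h\times j$ submatrix has rank at most $r_w(h,j)$, for all $h$ and $j$. We need two facts from \cite[\S3]{Fulton}. First, it suffices to impose these conditions for $(h,j)\in D(w)$. Second, $X_w$ is the closure of the set of matrices $bP^wb'$, where $P^w$ has ones at the dots, $b$ is invertible and lower triangular, and $b'$ is invertible and upper triangular.

For $1\le i\le n$, define
\begin{align*}
q(i)&=1+\max\{w(l): l>i\text{ and }w(l)<w(i)\},\\
p(i)&=1+\max\{h<i: q(i)\le w(l)<w(h)\text{ for some }l>h\},
\end{align*}
where $\max\varnothing=0$. We call $(p(i),q(i))$ the \emph{corner} of the $i$th dot. It is $\le(i,w(i))$. Informally, we slide the dot left and then up, as far as we can without changing $r_w$ on the diagram.

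\begin{lemma}\label{lem:corners}
Let $w\in S_n$.
\begin{enumerate}
\item If $(h,j)\in D(w)$, then $(p(i),q(i))\le(h,j)$ if and only if $(i,w(i))\le(h,j)$.
\item There exist $a$ and $i$ with $p(a)<p(i)$ and $q(a)<q(i)$ if and only if $w$ contains $1432$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is clear. Suppose $(p(i),q(i))\le(h,j)$, and put $l=w^{-1}(j)$. Then $l>h$ and $q(i)\le w(l)<w(h)$. If $h<i$, this gives $p(i)>h$, a contradiction. So $h\ge i$, and hence $l>i$. If $j<w(i)$, this gives $q(i)>j$, again a contradiction.

(2) Suppose $a<h<i<l$ and $w(a)<w(l)<w(i)<w(h)$. Then $q(i)>w(l)>w(a)\ge q(a)$. Since $q(i)\le w(i)<w(h)$, we also have $p(i)>h>a\ge p(a)$.

Conversely, suppose $p(a)<p(i)$ and $q(a)<q(i)$. Put $h=p(i)-1$, so that $1\le h<i$. By the definitions, there is $l>i$ with $w(l)=q(i)-1<w(i)$, and there is $f>h$ with $q(i)\le w(f)<w(h)$. The cell $(h,w(l))$ lies in $D(w)$ and is $\ge(p(a),q(a))$. By (1), it is $\ge(a,w(a))$. As it lies in the diagram, we get $a<h$ and $w(a)<w(l)$.

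If $w(h)>w(i)$, then the positions $a<h<i<l$ form a $1432$ pattern. Otherwise $q(i)\le w(f)<w(i)$, so $f<i$ by the definition of $q(i)$. Then the positions $a<h<f<l$ form a $1432$ pattern.
\end{proof}

\begin{definition}\label{def:wordforw}
Let $w\in S_n$ avoid $1432$. By Lemma~\ref{lem:corners}(2), its corners can be listed, with multiplicity, as $(p_k,q_k)$ with $p_1\le\dots\le p_n$ and $q_1\ge\dots\ge q_n$. A \emph{word for $w$} is a word with rows and columns $[1,n]$ that has these corners. That is, the $k$th $\sigma$ follows $\rr_i$ exactly when $i<p_k$, and it follows $\cc_j$ exactly when $j\ge q_k$.
\end{definition}

Such shuffles exist because of the ordering of the corners. They satisfy the suffix condition, since a corner in row $p$ comes from a dot in a row $\ge p$, and distinct dots lie in distinct rows.

Now let $W$ be any word with rows $[1,m]$ and columns $[1,n]$. Let $V=\C^m$, with basis $e_1,\dots,e_m$, and let $V_{\ge p}$ be the span of $e_p,\dots,e_m$. Define $X_W$ to be the closure of the set of $m\times n$ matrices
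\[
\sum_{k=1}^sv_k\,t_k^{\mathsf T},\qquad v_k\in V_{\ge p_k},\quad t_k\in\C^n\text{ supported on the coordinates}\ge q_k.
\]

\begin{lemma}\label{lem:same}
If $W$ is a word for $w$, then $X_W=X_w$.
\end{lemma}

\begin{proof}
A matrix $bP^wb'$ is a sum of rank-one matrices, the $i$th of which is supported on the cells $\ge(i,w(i))$. Each corner is $\le$ its dot, so $X_w\subseteq X_W$. Conversely, the northwest $h\times j$ submatrix of a matrix in $X_W$ has rank at most the number of corners that are $\le(h,j)$. For $(h,j)\in D(w)$, this number is $r_w(h,j)$ by Lemma~\ref{lem:corners}(1).
\end{proof}

We turn to the second step. For use in Section~\ref{sec:skew}, we allow $W$ to have rows $[g,m]$. For $1\le k\le s+1$, let $Y_k$ be the variety of chains
\[
0=U_{s+1}\subset U_s\subset\dots\subset U_k\qquad\text{with}\quad\dim U_l=s-l+1\quad\text{and}\quad U_l\subseteq V_{\ge p_l}\quad(k\le l\le s).
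\]
Thus $Y_{s+1}$ is a point. We have $U_{k+1}\subseteq V_{\ge p_k}$, and $\dim V_{\ge p_k}\ge s-k+1$ by the suffix condition. So $\pi_k\colon Y_k\to Y_{k+1}$ is the projective bundle of lines in $V_{\ge p_k}/U_{k+1}$. Put $Y=Y_1$.

Consider a gap $\tau$ with $k-1$ letters $\sigma$ to its left, and let $\rr_p$ be the first row letter to its right. If there is no such row letter, take $p=m+1$. Then $U_k\subseteq V_{\ge p}$, and we define the vector bundle
\[
R_\tau=(V_{\ge p}/U_k)^\vee\quad\text{on }Y_k.
\]
Its rank is the rank of the gap. Let $\tau^+$ be the next gap. The two bundles are related as follows.
\begin{itemize}
\item Across $\cc_j$, we have $R_\tau=R_{\tau^+}$. We call this bundle $R^{(j)}$, and we write $\kappa(j)=k$.
\item Across $\rr_p$, we have $U_k\subseteq V_{\ge p+1}$. Hence there is an equivariant \emph{splitting} $R_\tau=x_p\oplus R_{\tau^+}$.
\item Across $\sigma$, we have $p=p_k$. Hence $Y_k$ is the bundle of hyperplanes in $R_{\tau^+}$ over $Y_{k+1}$, and $R_\tau$ is its tautological subbundle.
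\end{itemize}
Let $R_0$ be the bundle at the first gap. We suppress pullbacks from the notation.

\begin{proposition}\label{prop:coh}
For every partition $\alpha$,
\[
\chi_u\Big(Y,\ \Sch_\alpha R_0\otimes\bigotimes_{j=1}^n\Lambda_u\big(R^{(j)}\otimes y_j\big)\Big)=F_W(\alpha).
\]
\end{proposition}

\begin{proof}
For a gap $\tau$, with $k$ as above, let $\mathcal E_\tau$ be the product of the factors $\Lambda_u(R^{(j)}\otimes y_j)$ over the letters $\cc_j$ to the right of $\tau$. These factors are all defined on $Y_k$. Put
\[
G_\tau(\alpha)=\chi_u(Y_k,\Sch_\alpha R_\tau\otimes\mathcal E_\tau).
\]
At the last gap, the base is a point and $R_\tau=0$. So $G_\tau(\alpha)$ is $1$ for $\alpha=\varnothing$ and $0$ otherwise. At any other gap, there are three cases, according to the next letter.

\medskip\noindent
{\sf (Case 1: the letter is $\cc_j$.)} Here $\mathcal E_\tau=\Lambda_u(R_\tau\otimes y_j)\otimes\mathcal E_{\tau^+}$. By \eqref{eq:pieri},
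\[
G_\tau(\alpha)=\sum_{\beta/\alpha\text{ a vertical strip}}(uy_j)^{|\beta/\alpha|}\,G_{\tau^+}(\beta).
\]

\medskip\noindent
{\sf (Case 2: the letter is $\rr_p$.)} Here $\mathcal E_\tau=\mathcal E_{\tau^+}$. By the splitting and \eqref{eq:branch},
\[
G_\tau(\alpha)=\sum_{\alpha/\beta\text{ a horizontal strip}}x_p^{|\alpha/\beta|}\,G_{\tau^+}(\beta).
\]

\medskip\noindent
{\sf (Case 3: the letter is $\sigma$.)} Here $\mathcal E_\tau=\pi_k^*\mathcal E_{\tau^+}$. By Theorem~\ref{thm:bott} and the projection formula, the Leray spectral sequence of $\pi_k$ has at most one nonzero row. Hence $G_\tau(\alpha)=u^{-d(\alpha)}G_{\tau^+}(\sigma\alpha)$ if $\alpha$ is shiftable, and $G_\tau(\alpha)=0$ otherwise.

\medskip
The decompositions in Cases 1 and 2 are direct sums, so $\chi_u$ is additive on them. The three recursions are those of the weighted sum over walks from $\tau$ to the end of the word. At the first gap, we obtain the proposition.
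\end{proof}

\begin{theorem}\label{thm:words}
For every word $W$ with rows $[1,m]$ and columns $[1,n]$, we have $\B(X_W)=\Pi_WF_W(\varnothing)$.
\end{theorem}

\begin{proof}
Let $Z$ consist of the pairs $(U_\bullet,A)$ such that $U_\bullet\in Y$ and, for each $j$, the $j$th column of $A$ lies in $U_{\kappa(j)}$. We claim that the image of $Z$ is $X_W$.

Given $U_\bullet$, choose $v_k\in U_k\setminus U_{k+1}$. We have $k\ge\kappa(j)$ exactly when $q_k\le j$. So the fiber of $Z$ over $U_\bullet$ consists of the matrices $\sum v_kt_k^{\mathsf T}$ with $t_k$ supported on the coordinates $\ge q_k$. Thus the image lies in $X_W$. Conversely, general vectors $v_k\in V_{\ge p_k}$ are linearly independent, and so they define a point of $Y$. The image is therefore dense in $X_W$. It is closed because $Y$ is projective.

Next, $\xi=\bigoplus_j(V/U_{\kappa(j)})^\vee\otimes y_j$. Splitting off the rows whose letters precede $\cc_j$ gives
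\begin{equation}\label{eq:xi}
\xi=\bigoplus_{\rr_i\text{ precedes }\cc_j}x_iy_j\ \oplus\ \bigoplus_jR^{(j)}\otimes y_j.
\end{equation}
By Proposition~\ref{prop:coh}, we get $\chi_u(Y,\Lambda_u\xi)=\Pi_WF_W(\varnothing)$. By Lemma~\ref{lem:bounds}(2), every nonconstant walk from $\varnothing$ carries a positive power of $u$. The constant walk has weight $1$. Corollary~\ref{cor:criterion} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:same} with Theorem~\ref{thm:words}.
\end{proof}

\begin{example}\label{ex:13524}
Let $w=13524$. The conditions are that the northwest $3\times2$ submatrix has rank at most $1$, and that the northwest $3\times4$ submatrix has rank at most $2$. The corners are $(1,5)$, $(1,3)$, $(1,1)$, $(4,1)$, $(4,1)$, and
\[
W=\cc_5\,\sigma\,\cc_4\cc_3\,\sigma\,\cc_2\cc_1\,\sigma\,\rr_1\rr_2\rr_3\,\sigma\sigma\,\rr_4\rr_5.
\]
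By Lemma~\ref{lem:bounds}(1), a walk is at $\varnothing$ before the first $\sigma$ and after $\rr_3$. Let $\alpha$ and $\beta$ be its partitions just before the second and third $\sigma$. The walks are counted on the left, and the Betti table is on the right.
\[
\begin{array}{ccc|ccc}
\alpha&\beta&\sigma\beta&\text{walks}&\add&\dep\\\hline
\varnothing&\varnothing&\varnothing&1&0&0\\
\varnothing&(2)&(1,1)&3&2&1\\
\varnothing&(2,1)&(1,1,1)&2&3&1\\
(2)&(2,1)&(1,1,1)&2&3&2\\
(2)&(3,1)&(2,1,1)&3&4&2\\
(2)&(3,3)&(2,2,2)&1&6&3
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
&0&1&2&3\\\hline
0&1&\cdot&\cdot&\cdot\\
1&\cdot&3&2&\cdot\\
2&\cdot&2&3&\cdot\\
3&\cdot&\cdot&\cdot&1
\end{array}
\]
The $\mathcal K$-polynomial is $(1-t^2)^3$, as for a complete intersection of three quadrics. So the Hilbert series does not detect the two cubic generators.
\end{example}

\section{Syzygies of Pfaffian ideals}\label{sec:skew}

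We first attach a word to a skew-symmetric matrix Schubert variety. We then apply Proposition~\ref{prop:coh} with a nonempty starting partition.

\subsection{Skew-symmetric matrix Schubert varieties}

Identify the skew-symmetric $m\times m$ matrices with $\Lambda^2V$. For a fixed-point-free involution $z\in S_{2n}$, take $m=2n$ and let $\Xss_z=X_z\cap\Lambda^2V$, with its reduced structure. This variety is the closure of the orbit of $\sum_{i>z(i)}e_i\wedge e_{z(i)}$ under the invertible lower triangular matrices \cite{Cherniavsky,MP}. Pfaffian generators for its ideal are given in \cite{MP}.

Call a dot $(i,z(i))$ \emph{lower} if $i>z(i)$. For a lower dot, take $h=z(i)$ and $l=i$ in the definition of $p(i)$. This shows that $p(i)>z(i)\ge q(i)$.

\begin{definition}\label{def:wordforz}
Suppose $z$ avoids $1432$. List the corners of its $n$ lower dots as $(p_k,q_k)$, with $p_1\le\dots\le p_n$ and $q_1\ge\dots\ge q_n$. Put $g=p_1$, so that $q_k<g\le p_k$ for all $k$. A \emph{skew word for $z$} is a word with rows $[g,2n]$ and columns $[1,g-1]$ that has these corners.
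\end{definition}

Such words exist for the same reasons as in Definition~\ref{def:wordforw}. For any word $W$ with rows $[g,m]$ and columns $[1,g-1]$, define $\Xss_W$ to be the closure of
\[
\Big\{\sum_{k=1}^sv_k\wedge t_k\ :\ v_k\in V_{\ge p_k},\ t_k\in V_{\ge q_k}\Big\}.
\]

\begin{lemma}\label{lem:sameskew}
If $W$ is a skew word for $z$, then $\Xss_W=\Xss_z$.
\end{lemma}

\begin{proof}
A lower triangular matrix sends $e_i$ into $V_{\ge i}$, and each corner is $\le$ its dot. So the orbit described above lies in $\Xss_W$, and hence $\Xss_z\subseteq\Xss_W$.

Conversely, $v_k\wedge t_k$ is the matrix $v_kt_k^{\mathsf T}-t_kv_k^{\mathsf T}$. So the northwest $h\times j$ submatrix of a point of $\Xss_W$ has rank at most
\[
\#\{k:(p_k,q_k)\le(h,j)\}+\#\{k:(p_k,q_k)\le(j,h)\}.
\]
Let $(h,j)\in D(z)$. Since $z$ is an involution, we also have $(j,h)\in D(z)$. By Lemma~\ref{lem:corners}(1), the first term counts the lower dots that are $\le(h,j)$. The second counts the lower dots that are $\le(j,h)$, whose transposes are the remaining dots that are $\le(h,j)$. The sum is therefore $r_z(h,j)$, and so $\Xss_W\subseteq X_z$.
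\end{proof}

\subsection{Proof of Theorem~\ref{thm:skew}}

By Lemma~\ref{lem:sameskew}, it suffices to prove the following more general statement.

\begin{theorem}\label{thm:skewwords}
For every word $W$ with rows $[g,m]$ and columns $[1,g-1]$, setting $y_j=x_j$,
\[
\B(\Xss_W)=\prod_{j<j'<g}(1+ux_jx_{j'})\;\Pi_W\sum_{\alpha\in\PP}u^{|\alpha|/2}F_W(\alpha).
\]
\end{theorem}

\begin{proof}
Let $Z\subseteq Y\times\Lambda^2V$ have fiber
\[
(U_1\wedge V_{\ge g})\ \oplus\ \bigoplus_{j<g}(U_{\kappa(j)}\wedge e_j)
\]
over $U_\bullet$. The first summand is the kernel of $\Lambda^2V_{\ge g}\to\Lambda^2(V_{\ge g}/U_1)$, so $Z$ is a subbundle. If $v_k\in U_k\setminus U_{k+1}$, then the fiber equals $\sum_kv_k\wedge V_{\ge q_k}$. As in the proof of Theorem~\ref{thm:words}, it follows that the image of $Z$ is $\Xss_W$.

Decompose $\Lambda^2V$ according to whether zero, one, or two indices are less than $g$. As in \eqref{eq:xi}, we obtain
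\[
\xi=\Lambda^2R_0\ \oplus\ \bigoplus_{j<g}R^{(j)}\otimes x_j\ \oplus\bigoplus_{\rr_i\text{ precedes }\cc_j}x_ix_j\ \oplus\bigoplus_{j<j'<g}x_jx_{j'}.
\]
By \eqref{eq:wedge} and Proposition~\ref{prop:coh}, the series $\chi_u(Y,\Lambda_u\xi)$ is the expression in the statement.

For $\alpha\in\PP$, we have $|\alpha|/2=\arm(\alpha)+d(\alpha)$. By Lemma~\ref{lem:bounds}(2), a walk $T$ from $\alpha$ therefore contributes the exponent
\[
|\alpha|/2+\add(T)-\dep(T)\ge d(\alpha)
\]
of $u$. This exponent is positive unless $T$ is the constant walk at $\varnothing$. Corollary~\ref{cor:criterion} completes the proof.
\end{proof}

\begin{example}
Take $g=1$ and $W=\sigma\,\rr_1\cdots\rr_5\,\sigma\,\rr_6\rr_7$. Then $\Xss_W$ consists of the $7\times7$ skew-symmetric matrices of rank at most $4$ whose northwest $5\times5$ submatrix has rank at most $2$. Up to an affine factor, this is $\Xss_z$ for $z=(1\,2)(3\,6)(4\,8)(5\,9)(7\,10)$.

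The first gap has rank $5$, so a walk starts at $(a\mid a+1)$ with $\{a_1,\dots,a_d\}\subseteq\{1,2,3\}$. The first shift produces one of
\[
\varnothing,\quad(1^4),\quad(2,1^4),\quad(3,1^5),\quad(2^5),\quad(3,2^4,1),\quad(3^2,2^4),\quad(3^6).
\]
The next five letters must reduce this partition to $\varnothing$, $(2)$, or $(3)$. Counting the walks gives the following Betti table.
\[
\begin{array}{c|cccccc}
&0&1&2&3&4&5\\\hline
0&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&5&5&\cdot&\cdot&\cdot\\
2&\cdot&5&7&1&\cdot&\cdot\\
3&\cdot&\cdot&15&35&20&\cdot\\
4&\cdot&\cdot&\cdot&\cdot&\cdot&2
\end{array}
\]
\end{example}

\section{Betti tables, regularity, and determinants}\label{sec:tables}

In this section, the walks of $W$ start at $\varnothing$ in the generic case, and in $\PP$ in the skew-symmetric case.

\begin{corollary}\label{cor:reg}
The walks of depth $e$ contribute exactly to row $e$ of the Betti table of $X_W$ or $\Xss_W$. There is a unique walk that contains every other walk at every gap, and its depth is the regularity.
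\end{corollary}

\begin{proof}
A walk $T$ from $\alpha$ has ordinary degree $|\alpha|/2+\add(T)$, which exceeds its homological degree by $\dep(T)$. The product factors in Theorems~\ref{thm:words} and~\ref{thm:skewwords} raise both degrees equally. This proves the first claim.

Taking unions of Young diagrams preserves the conditions for vertical and horizontal strips. In Frobenius coordinates, a union takes the maximum of each arm and of each leg. So unions preserve $\PP$ and shiftability, and they commute with $\sigma$. Thus the union of all walks is a walk. Its depth is maximal because $d$ is monotone under containment.
\end{proof}

The regularities of \cite{RRR,PSW,PS,Chou} are thus, on our class, the depth of a single walk. For Grassmannian permutations, we also obtain the syzygies as representations.

\begin{corollary}
Let $w\in S_n$ have its only descent at $m$. Then we may choose
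\[
W=W'\,\rr_1\cdots\rr_m\,\sigma^{n-m}\,\rr_{m+1}\cdots\rr_n,
\]
where $W'$ contains no row letters. The multiplicity of $\Sch_\beta(\C^m)^\vee$ in the $\mathrm{GL}_m$-module $\Tor_h(\C[X_w],\C)$ is the number of sequences of partitions that follow $W'$ from $\varnothing$ to $\beta$ and have $\add-\dep=h$. Here $\ell(\beta)\le m$.
\end{corollary}

\begin{proof}
The definitions give $p(i)=1$ for $i\le m$, and $(p(i),q(i))=(m+1,1)$ for $i>m$. So $W$ can be chosen as stated, and $\Pi_W=1$. The gap after $\rr_m$ has rank $0$, so every walk is at $\varnothing$ from there on. The letters $\rr_1,\dots,\rr_m$ then contribute the Schur polynomial $s_\beta(x_1,\dots,x_m)$. A representation of $\mathrm{GL}_m$ is determined by its character.
\end{proof}

The number of walks can be exponential in $n$, but their generating function is a small determinant. The construction is a form of the usual passage from nonintersecting paths to determinants. Let $\rho_0$ be the rank of the first gap. Begin with the following list of polynomials in a variable $\zeta$, for $0\le a<\rho_0$:
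\[
f_a=\zeta^a\quad\text{(generic case)},\qquad\qquad f_a=\zeta^{\rho_0-1-a}(u\zeta^2-1)^a\quad\text{(skew-symmetric case)}.
\]
Read $W$ from left to right, and update every polynomial $f$ in the list as follows.
\begin{itemize}
\item At $\cc_j$, multiply $f$ by $1+uy_j\zeta$.
\item At $\rr_i$, record $f(x_i)$, and replace $f$ by $(f(\zeta)-f(x_i))/(\zeta-x_i)$.
\item At a letter $\sigma$ whose preceding gap has rank $\rho$, multiply the coefficient of $\zeta^e$ in $f$ by $-u^{-1}$ for every $e\ge\rho$. Then append $\zeta^\rho$ to the list.
\end{itemize}
Let $M_W$ be the matrix of recorded values. It has one row for each row letter and one column for each polynomial, so it is square. An entry is $0$ if its polynomial was appended after its row was recorded.

\begin{theorem}\label{thm:det}
Up to sign, $\det M_W$ equals $F_W(\varnothing)$ in the generic case, and it equals $\sum_{\alpha\in\PP}u^{|\alpha|/2}F_W(\alpha)$ in the skew-symmetric case.
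\end{theorem}

\begin{proof}
At a gap of rank $\rho$, take the rows recorded so far, together with $\rho$ further rows obtained by evaluating the current list at new variables $\zeta_1,\dots,\zeta_\rho$. This is a square matrix. Let $D$ be its determinant, and let $\Delta_\rho=\prod_{b<b'}(\zeta_b-\zeta_{b'})$. We claim that
\begin{equation}\label{eq:invariant}
D=\pm\Delta_\rho\sum_T\wt'(T)\,s_{\beta(T)}(\zeta_1,\dots,\zeta_\rho).
\end{equation}
Here $T$ runs over the sequences of partitions that follow $W$ up to this gap, $\beta(T)$ is the last partition of $T$, and $\wt'(T)=u^{|\alpha|/2}\wt(T)$ if $T$ starts at $\alpha$. At the last gap, \eqref{eq:invariant} is the theorem.

At the first gap, the generic case is the Vandermonde determinant. In the skew-symmetric case, $f_a=\zeta^{\rho_0-1}(u\zeta-\zeta^{-1})^a$. So the Vandermonde determinant gives
\[
D=\pm\Delta_{\rho_0}\prod_{b<b'}(1+u\zeta_b\zeta_{b'}),
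\]
and the claim follows from \eqref{eq:wedge}.

A letter $\cc_j$ multiplies $D$ by $\prod_b(1+uy_j\zeta_b)$, and \eqref{eq:invariant} persists by \eqref{eq:pieri}.

At $\rr_i$, set $\zeta_\rho=x_i$, subtract that row from the other evaluation rows, and divide the row for $\zeta_b$ by $\zeta_b-x_i$. Up to sign, the result is the new determinant. The same substitution and division turn $\Delta_\rho$ into $\Delta_{\rho-1}$. So \eqref{eq:invariant} persists by \eqref{eq:branch}.

At $\sigma$, the new column is zero in the recorded rows. By Laplace expansion along those rows and multilinearity, it suffices to find the effect of the update on
\[
\Delta_\rho\,s_\beta=\det\big(\zeta_b^{\,\beta_e+\rho-e}\big)_{b,e=1}^{\rho},\qquad\ell(\beta)\le\rho.
\]
Exactly $d=d(\beta)$ of the exponents are at least $\rho$, so the rescaling multiplies this by $(-u^{-1})^d$. Now adjoin the exponent $\rho$ as the first column. If $\beta$ is not shiftable, then this exponent is repeated and the result is $0$. Otherwise, moving it past $d$ columns gives $(-1)^d\Delta_{\rho+1}s_{\sigma\beta}$. The total factor is $u^{-d}$, as required. Partitions with more than $\rho$ rows contribute zero both before and after the shift.
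\end{proof}

\begin{corollary}
The Betti tables of the varieties in Theorems~\ref{thm:main} and~\ref{thm:skew} can be computed in time polynomial in $n$.
\end{corollary}

\begin{proof}
The word is computed directly from the permutation. Set every $x_i$ and $y_j$ equal to $t$. Then $M_W$ has size at most $2n$, and its entries are Laurent polynomials in $u$ and $t$ whose degrees and coefficient bit lengths are polynomially bounded. Its determinant can be found by interpolation. The sign is fixed by the condition that the coefficient of $u^0$ is $1$.
\end{proof}

\section{The case of symmetric matrices and the pattern $1432$}\label{sec:limits}

For symmetric matrices, the method gives a partial result. Let $W$ have rows $[g,m]$ and columns $[1,g-1]$. Define $Z\subseteq Y\times\Sym^2V$ as in the proof of Theorem~\ref{thm:skewwords}, with symmetric products in place of wedge products. Let $\PP'$ be the set of conjugates of the partitions in $\PP$.

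\begin{proposition}
The module $H^0(Z,\OO_Z)$ has Betti series
\[
\prod_{j\le j'<g}(1+ux_jx_{j'})\;\Pi_W\sum_{\alpha\in\PP'}u^{|\alpha|/2}F_W(\alpha),\qquad\text{where }y_j=x_j.
\]
\end{proposition}

\begin{proof}
Follow the proof of Theorem~\ref{thm:skewwords}, using $\Lambda^e(\Sym^2R)=\bigoplus_{\alpha\in\PP',\,|\alpha|=2e}\Sch_\alpha R$ in place of \eqref{eq:wedge}. For $\alpha\in\PP'$, we have $|\alpha|/2=\arm(\alpha)$. So no negative power of $u$ occurs, by Lemma~\ref{lem:bounds}(2), and the first part of Corollary~\ref{cor:criterion} applies.
\end{proof}

The coefficient of $u^0$ can now differ from $1$. For $W=\cc_1\,\sigma\,\rr_2\rr_3$, the image of $Z$ is the variety of singular symmetric $3\times3$ matrices with vanishing $(1,1)$ entry, and the series is
\[
(1+ux_1^2)\big(1+x_2x_3+ux_1x_2x_3(x_2+x_3)\big).
\]
The module needs two generators, so it is larger than the coordinate ring of the image. In such cases we do not obtain the Betti numbers of the variety.

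Finally, consider $w=1432$, whose ideal is generated by the $2\times2$ minors of a $3\times3$ matrix that avoid its southeast entry. Its corners include both $(1,1)$ and $(3,3)$, and no word has both. The row supports and the column supports of these two summands shrink in the same direction, whereas the tower $Y$ needs them to be nested in opposite directions. By Lemma~\ref{lem:corners}(2), this happens for every permutation containing $1432$, including the vexillary involution $216543$. Theorem~\ref{thm:weyman} can still be applied to other desingularizations, but we do not know one on which the bundles split. It remains open whether a positive formula exists for the Betti numbers of these varieties.

\end{document}
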